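\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\,{\rm sn}}
\newcommand{\cn}{\,{\rm cn}}
\newcommand{\dn}{\,{\rm dn}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Supersymmetric Two-Dimensional $\phi^4$ Theory on the Orbifold $S^1/Z_2$:\\ One Loop and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the low-lying spectrum of weakly coupled supersymmetric $\phi^4$ theory on $S^1/Z_2$ for every perimeter $L$. The one-loop vacuum energy, previously known only below and just above the critical length $L_c=2\pi/m$, is obtained exactly for all $L$. We then construct the continuum supercharge at arbitrary coupling $\lambda$. For $L\neq L_c$ we prove that its levels obey the one-loop formula up to $O(\lambda^{1/2}|\ln\lambda|^3)$, with one vacuum below $L_c$ and two exponentially close vacua above it. For $|L-L_c|=O(\lambda^{2/3})$ we prove that the levels are those of a quartic oscillator, with a gap of order $\lambda^{1/3}$. The minimum of the quantum correction is therefore not at $L_c$, as it is at one loop, but lies above $L_c$ by an amount of order $\lambda^{2/3}$.
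\end{abstract}

\maketitle

\section{Introduction}

A compact dimension can force the vacuum of a field theory to be inhomogeneous. On the orbifold $S^1/Z_2$ an odd scalar field must vanish at the fixed points, and the profile it develops between them can localize chiral fermions \cite{georgi}. For a double-well potential this profile is an elliptic function, which exists only when the perimeter $L$ exceeds $L_c=2\pi/m$ \cite{manton,toharia}.

Cho \cite{cho} studied the two-dimensional model, with and without supersymmetry. He computed the one-loop vacuum energy for $L\le L_c$, and its leading variation just above $L_c$. The result has a cusp at $L_c$, where the supersymmetric correction has a minimum. Larger sizes were left open because the fluctuation spectra are not known explicitly.

Related scalar problems have been solved at one loop, namely the sine-Gordon model on a strip \cite{mussardo} and the twisted $\phi^4$ kink on a circle \cite{pawellek}. The fermion spectrum in the orbifold background was studied by series and numerical methods in \cite{toharia}. Beyond perturbation theory, Aida \cite{aida} established the semiclassical limit of purely bosonic $P(\phi)_2$ Hamiltonians with nondegenerate minima. Jaffe, Lesniewski and Weitsman \cite{jlw} constructed Wess--Zumino supercharges on a circle. We know of no corresponding semiclassical theorem for the supersymmetric model.

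In this paper we compute the one-loop energy for all $L$, and then prove how the exact spectrum is related to it, including at $L_c$, where the loop expansion fails. Section II treats the scalar field at one loop. Section III adds the fermions and arrives at the energy in Eq.~(\ref{main1}). Section IV constructs the interacting theory and proves the spectral formulas (\ref{main2})--(\ref{main3}). Section V discusses the results.

\section{Two-Dimensional $\phi^4$ theory}

\subsection{Vacuum solutions}

The potential is $\frac12W^2$, with $W=\sqrt{\lambda/2}\,(\phi^2-m^2/\lambda)$. An odd field on the circle is a Dirichlet field on $[0,L/2]$, and we integrate over this interval. (Integrating over the whole circle, as in \cite{cho}, amounts to $\lambda\to\lambda/2$.) We rescale the interval to $[0,\pi]$ and measure energies in units of $2\pi/L=m/r$, so that
\begin{equation}
r=\frac{L}{L_c},\qquad g=\frac rm\sqrt{\frac\lambda2},\qquad W=g\phi^2-\frac{r^2}{2g}.
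\end{equation}
In terms of $u=g\phi$ the static energy is $S[u]/g^2$, where
$S[u]=\frac12\int[u'^2+(u^2-r^2/2)^2]dx$.
The vacuum is $u_*=0$ for $r\le1$. For $r>1$ the vacua are $\pm u_*$, with \cite{manton,cho}
\begin{equation}
u_*=ak\sn(ax),\qquad a=\frac{2{\bf K}}\pi,\qquad r^2=a^2\sigma,\qquad\sigma=1+k^2 .
\end{equation}
Here ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus $k$, and $k'^2=1-k^2$. The field equation gives
\begin{equation}
S_*\equiv S[u_*]=\frac{\pi r^4}8-\frac12\int u_*^4\,dx=\frac{\pi r^4}8-\frac\pi{12}(r^2-1)_+^2+O(|r-1|^3),\label{classical}
\end{equation}
where $x_+=\max(x,0)$.

The operator $T=-\partial^2+2u_*^2-r^2$ is positive for $r<1$. For $r>1$ it annihilates the nodeless function $u_*$, so it is nonnegative and $u_*$ spans its kernel. The fluctuation operator $-\partial^2+V_B=T+4u_*^2$ is therefore strictly positive for $r\ne1$.

\subsection{Quantum corrections}

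Let $e_n=\sqrt{2/\pi}\sin nx$, and let $P_N$ project on the modes $n\le N$. We renormalize with
\begin{equation}
c_N=\frac1{2\pi}\ln\frac{2N}\mu,\qquad\mu=\sqrt2\,r .
\end{equation}
This is the tadpole on the infinite line at the meson mass $\sqrt2m$, so the physical subtraction does not depend on $L$.

Consider two smooth potentials with $-\partial^2+V_i>0$, and put $J=\int(V_1-V_2)dx$. Let ${\cal D}_i(\kappa)=y(\pi)$, where $y''=(V_i+\kappa^2)y$, $y(0)=0$ and $y'(0)=1$. Define
\begin{equation}
{\cal E}(V_1,V_2)=\frac1{2\pi}\int_0^\infty d\kappa\left[\ln\frac{{\cal D}_1}{{\cal D}_2}-\frac J{2\sqrt{\kappa^2+\mu^2}}\right].\label{calE}
\end{equation}
We first show that this is the renormalized mode sum, in a form needed later. Let $V_i^N$ be uniformly bounded symmetric operators on ${\rm Ran}\,P_N$. Suppose that
\[
P_{N/2}(V_i^N-V_i)P_{N/2}=O(N^{-2}),\qquad V_1^N-V_2^N=P_N(V_1-V_2)P_N+O(N^{-2}).
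\]
Then
\begin{equation}
\tfrac12\Tr\Big[\sqrt{-\partial^2+V_1^N}-\sqrt{-\partial^2+V_2^N}\Big]-\tfrac12c_NJ={\cal E}(V_1,V_2)+O(N^{-3/4}).\label{modesum}
\end{equation}

To see this, put $G=(-\partial^2+\kappa^2)^{-1}$ and ${\sf V}_i=G^{1/2}V_iG^{1/2}$. Define ${\sf V}_i^N$ likewise, extending $V_i^N$ by zero. The Schatten 4-norms of $G^{1/2}$ and $(1-P_{N/2})G^{1/2}$ are $O((1+\kappa)^{-3/4})$ and $O(N^{-3/4})$, respectively. Hence
\[
\|{\sf V}_i\|_{HS}+\|{\sf V}_i^N\|_{HS}\le C(1+\kappa)^{-3/2},\qquad
\|{\sf V}_i-{\sf V}_i^N\|_{HS}\le CN^{-3/4}(1+\kappa)^{-3/4}.
\]
Since $1+{\sf V}_i\ge c>0$, the truncated frequencies have relative error $O(N^{-3/4})$. Moreover, truncation changes $\Tr[\ln(1+{\sf V}_i)-{\sf V}_i]$ by at most $CN^{-3/4}(1+\kappa)^{-9/4}$, which is integrable.

Now insert $\omega-\omega'=\pi^{-1}\int_0^\infty\ln[(\kappa^2+\omega^2)/(\kappa^2+\omega'^2)]d\kappa$ in the mode sum, and use the Gelfand--Yaglom identity \cite{gy}, $\det(1+{\sf V}_1)/\det(1+{\sf V}_2)={\cal D}_1/{\cal D}_2$. Only the terms linear in the potentials remain to be compared. They agree up to $O(1/N)$, because
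\[
\langle e_n,(V_1-V_2)e_n\rangle=\frac J\pi+O(n^{-2}),\qquad
\sum_{n\ge1}\int_0^A\frac{d\kappa}{n^2+\kappa^2}=\frac\pi2(\ln A+\gamma_E)+o(1).
\]
This proves Eq.~(\ref{modesum}).

For $r>1$ we evaluate ${\cal D}$ by Hermite's product method \cite{ww}. Put $z=ax$, $\kappa=a\zeta$ and $V=a^2\hat V$. Suppose that a function $Z(z)$ satisfies
\begin{equation}
Z''=\hat VZ,\qquad 8Z^2+\hat V''-3\hat V^2+10\sigma\hat V={\rm const}.\label{kdv}
\end{equation}
Comparing powers of $\zeta$ shows that
\begin{equation}
R=\zeta^4+\tfrac12(5\sigma-\hat V)\zeta^2+Z^2\label{R}
\end{equation}
solves $R'''=4(\hat V+\zeta^2)R'+2\hat V'R$. Thus $\Lambda^2=(\hat V+\zeta^2)R^2+\frac14R'^2-\frac12RR''$ is independent of $z$. If $R>0$, the functions $\sqrt R\exp(\pm\Lambda\int dz/R)$ solve the fluctuation equation, and
\begin{equation}
a{\cal D}=\frac{\sqrt{R(0)R(2{\bf K})}}\Lambda\sinh\Lambda I,\qquad I=\int_0^{2{\bf K}}\frac{dz}R.\label{det}
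\end{equation}
This expression is even in $\Lambda$, so it also holds when $\Lambda^2\le0$.

For the boson, $\hat V_B=6w-\sigma$ with $w=k^2\sn^2z$. Take $Z_B=3k\cn z\dn z$, the translation mode. Equation (\ref{kdv}) follows from $Z_B^2=9(k^2-\sigma w+w^2)$ and $w''=6w^2-4\sigma w+2k^2$. We have $R_B>0$ for $\zeta>0$, and evaluation at the endpoints gives
\begin{equation}
R_B(0)=R_B(2{\bf K})=(\zeta^2+3)(\zeta^2+3k^2),\qquad
\Lambda_B^2=\zeta^2R_B(0)(\zeta^4+2\sigma\zeta^2-3k'^4).\label{LB}
\end{equation}
These formulas give the one-loop energy ${\cal E}(V_B,\mu^2)$ of the scalar theory, relative to a free Dirichlet field of mass $\mu$. It is the Dirichlet counterpart of the result of \cite{pawellek}.

\section{Including fermions}

The supersymmetric model contains a Majorana spinor with $\psi_1$ even and $\psi_2$ odd. The supercharge that survives the orbifold projection is, up to sign conventions,
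\begin{equation}
Q=\int_0^\pi[\dot\phi\,\psi_2+(\phi'+W)\psi_1]dx,\qquad H=Q^2 .
\end{equation}
The squared nonzero fermion frequencies are the Dirichlet eigenvalues of
\[
(\partial+2u_*)^\dagger(\partial+2u_*)=-\partial^2+V_F,\qquad V_F=4u_*^2-2u_*' .
\]
This operator is strictly positive, since a solution of $y'+2u_*y=0$ with $y(0)=0$ vanishes. The counterterm replaces $\phi^2$ by $\phi^2-c_N$ in $W$. It contributes $-\frac12c_NJ$, where
$J=\int(V_B-V_F)dx=\int(2u_*^2-r^2)dx$.
The one-loop correction in physical units is therefore
\[
\Delta M=\frac mr\,{\cal E}(r),\qquad{\cal E}(r)\equiv{\cal E}(V_B,V_F).
\]

For $r\le1$ the mode sum gives
\begin{equation}
\frac{\Delta M}m=f(r)+\frac r4\Big(\ln\frac{\sqrt2}r-\gamma_E\Big),\qquad
f(r)=\frac1{2r}\sum_{n\ge1}\Big(\sqrt{n^2-r^2}-n+\frac{r^2}{2n}\Big).\label{small}
\end{equation}
The function $f$ is the result of \cite{cho}. The other term was removed there by a subtraction that depends on $L$.

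For $r>1$, introduce $X_\pm=(\dn z\pm k\cn z)^2$. Then
\[
X_+X_-=k'^4,\qquad X_\pm''=-\tfrac32X_\pm^2+2\sigma X_\pm-\tfrac12k'^4,\qquad
\hat V_F=2\sigma-\tfrac12(3X_++X_-).
\]
After a Landen transformation this is an associated Lam\'e potential \cite{khare}, a member of the Treibich--Verdier family \cite{gw}. The displayed relations imply
\[
X_+''=\hat V_FX_+,\qquad \hat V_F''-3\hat V_F^2+10\sigma\hat V_F=-\tfrac92X_+^2+{\rm const}.
\]
Hence Eq.~(\ref{kdv}) holds for the fermion too, with $Z_F=\frac34X_+$. Again $R_F>0$. Its values at $z=0$ and $z=2{\bf K}$ are $R_+$ and $R_-$, where
\begin{equation}
R_\pm=\zeta^4+\tfrac12(5\sigma\pm2k)\zeta^2+\tfrac9{16}(1\pm k)^4,\qquad\Lambda_F^2=\zeta^2R_+R_- .\label{LF}
\end{equation}
The last identity follows at $z=0$ from $\hat V_F(0)=-2k$ and $\hat V_F''(0)=8k^2+2k\sigma$. Since $J=2a(k'^2{\bf K}-2{\bf E})$, we obtain for every $L>L_c$
\begin{equation}
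\Delta M=\frac m{2\pi\sqrt\sigma}\int_0^\infty d\zeta\left[\ln\frac{\zeta R_B(0)\sinh\Lambda_BI_B}{\Lambda_B\sinh\Lambda_FI_F}+\frac{2{\bf E}-k'^2{\bf K}}{\sqrt{\zeta^2+2\sigma}}\right].\label{main1}
\end{equation}
Here $I_B$ and $I_F$ are the complete elliptic integrals defined by Eqs.~(\ref{R}) and (\ref{det}).

We can now let $L\to\infty$, that is, $k\to1$. Both potentials obey $|\hat V-2\sigma|\le6\dn^2z$, which has a bounded integral. The Born series then shows that the integrand of Eq.~(\ref{main1}) is $O(\zeta^{-2})$, uniformly in $k$.

On each half of the interval, $\hat V-2\sigma$ converges in $L^1$ to $-6\,{\rm sech}^2$ of the distance from the fixed point. The exception is the fermion at $z=2{\bf K}$, where the limit is $-2\,{\rm sech}^2$. With $\xi=\sqrt{\zeta^2+4}$, the Dirichlet Jost functions of these two wells are $(\xi-1)/(\xi+2)$ and $\xi/(\xi+1)$, both positive. By the Volterra equation, each determinant divided by the free one of mass $\mu$ tends to the product of its two Jost functions, uniformly for bounded $\zeta$. The contributions at $z=0$ cancel, and
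\begin{equation}
\lim_{L\to\infty}\Delta M=\frac m{2\sqrt2\,\pi}\int_0^\infty d\zeta\left[\ln\frac{\xi^2-1}{\xi(\xi+2)}+\frac2\xi\right]=-\frac m{\sqrt2\,\pi}+\frac{\sqrt3-1}{2\sqrt2}\,m .\label{large}
\end{equation}
The first term equals the known mass shift of the supersymmetric kink on the line \cite{kink}. The second is specific to the orbifold.

\section{Beyond one loop}

Let $\tilde e_j$, $j\ge0$, be the normalized cosines, and let $\Pi_N$ project on $j\le N$. Besides the oscillators $(q_n,p_n)$ we have Hermitian anticommuting modes $\alpha_n$ ($n\ge1$) and $\beta_j$ ($j\ge0$), each with square $\frac12$. They act on Fock space with $i\beta_n\alpha_n=b_n^\dagger b_n-\frac12$ and $\beta_0=(-1)^F/\sqrt2$. This representation is irreducible, so the fermion zero mode does not double the levels.

Put $\phi_N=\sum_{n\le N}q_ne_n$ and $\beta(v)=\sum_j\langle\tilde e_j,v\rangle\beta_j$. The cutoff supercharge is
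\begin{equation}
Q_N=\sum_{n\ge1}(\alpha_np_n+n\beta_nq_n)+\beta(\Pi_NW_N),\qquad W_N=g(\phi_N^2-c_N)-\frac{r^2}{2g}.
\end{equation}
When the modes above $M\ge N$ are empty, $Q_N$ is a Dirac operator on $\mathbb R^M$ with a polynomial potential, and so is essentially self-adjoint \cite{chernoff}. The Schwartz functions in these subspaces form a common core $\cal C$ for all $Q_N$. We shall prove three statements.

(i) For all $g,r>0$, the $Q_N$ converge in the norm resolvent sense to a self-adjoint operator $Q$. The Hamiltonian $H=Q^2$ has discrete eigenvalues $E_0\le E_1\le\dots$, which are continuous in $g$ and $r$.

(ii) List as $0=\nu_0\le\nu_1\le\dots$ the excitation energies of free bosons and fermions whose frequencies are the square roots of the eigenvalues of $-\partial^2+V_B$ and $-\partial^2+V_F$. Count each state once if $r<1$ and twice if $r>1$. For fixed $j$ and $g\to0$, locally uniformly in $r\ne1$,
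\begin{equation}
E_j=\frac{S_*}{g^2}+{\cal E}(r)+\nu_j+O(g|\ln g|^3).\label{main2}
\end{equation}
If $r>1$, there is also a $c>0$ such that, for small $g$,
\begin{equation}
E_1-E_0\le e^{-c/g}.\label{split}
\end{equation}

(iii) Let $r^2=1+\tau g^{4/3}$. For fixed $j$, uniformly for bounded $\tau$,
\begin{equation}
E_j=\frac{\pi r^4}{8g^2}+{\cal E}(1)+g^{2/3}\epsilon_j(\tau)+O(g),\label{main3}
\end{equation}
where the $\epsilon_j(\tau)$ are the eigenvalues of $-\frac12\partial_s^2-\frac\tau2s^2+\frac3{4\pi}s^4$ on the line.

Throughout, $h=1+\ln N$, and $\|\cdot\|$ and $\|\cdot\|_4$ denote the $L^2$ and $L^4$ norms in $x$ when applied to fields. Constants do not depend on $N$. They are uniform for bounded $g$ and for $r$ in the compact set under consideration.

\subsection{Basic estimates}

The Dirichlet condition gives $\langle\phi_N',W_N\rangle=0$. Squaring $Q_N$, we thus find
\begin{equation}
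Q_N^2=H_0+\tfrac12\|\Pi_NW_N\|^2+Y(g\phi_N)-Y(0).\label{square}
\end{equation}
Here $H_0$ is the normal-ordered free massless Hamiltonian, and
\[
Y(u)=i\sum_{j=0}^N\sum_{n=1}^N\langle\tilde e_j,A(u)e_n\rangle\beta_j\alpha_n,\qquad A(u)=\Pi_N(\partial+2u)P_N .
\]

We begin with the fermions. By the singular value decomposition, the lowest eigenvalue of $Y(u)$ is $Y_0(u)=-\frac12\Tr|A(u)|$. For $u\in{\rm Ran}\,P_N$ define
\[
\ell(u)=-\sum_{n\le N}\langle\tilde e_n,ue_n\rangle=-\frac1{\sqrt{2\pi}}\sum_{2n\le N}\langle e_{2n},u\rangle .
\]
Then
\begin{equation}
-\frac2\pi h\|u\|^2\le Y_0(u)-Y_0(0)-\ell(u)\le0 .\label{Y0}
\end{equation}
The upper bound comes from the expectation of $Y(u)$ in the free vacuum. The lower bound follows from
\[
\Tr|A|\le\sum_n\|Ae_n\|\le\frac12\sum_n\Big(n+\frac{\|Ae_n\|^2}n\Big),\qquad
\|Ae_n\|^2\le n^2+4n\langle\tilde e_n,ue_n\rangle+\frac8\pi\|u\|^2 .
\]
Since $Y$ is affine, $Y(v+w)-Y(v)=\theta[Y(v+w/\theta)-Y(v)]$. Equation (\ref{Y0}) therefore gives, for every $\theta>0$,
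\begin{equation}
Y(v+w)-Y(v)\ge\ell(w)-\theta[Y(v)-Y_0(v)]-Ch\theta\|v+w/\theta\|^2 .\label{Yineq}
\end{equation}

For the bosons, let $\eta$ range over a subspace of ${\rm Ran}\,P_N$ on which a symmetric operator $B$ satisfies $B\ge c(-\partial^2)$. Let ${\cal K}_B=\frac12p^2+\frac12\langle\eta,B\eta\rangle-\frac12\Tr\sqrt B$, and let $\cal N$ be its number operator, so that ${\cal N}\le C{\cal K}_B$. Then, for all real $s$,
\begin{equation}
\|\eta\|_4^4\le Ch^2(1+{\cal N})^2,\qquad\|\eta\|_4^2\le Ch(1+{\cal N}),\qquad{\cal K}_B+s\ell(\eta)\ge-Cs^2 .\label{bos}
\end{equation}
Indeed, $B^{-1}\le C(-\partial^2)^{-1}$, and the square root is operator monotone. The vacuum variance of $\eta(x)$ is thus at most $C\sum_{n\le N}1/n$. Expanding $\eta(x)$ in creation and annihilation operators gives the first bound, and taking square roots gives the second. The third follows by completing the square, since $\sum n^{-2}<\infty$.

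\subsection{Removing the cutoff}

Following an idea of Nelson \cite{nelson}, we combine a logarithmic lower bound with convergence at a power rate.

Use Eq.~(\ref{Yineq}) with $v=0$ and $\theta=\frac12$, and the last bound of Eq.~(\ref{bos}). With $u=g\phi_N$, and retaining only the constant mode of $W_N$, we get
\begin{equation}
Q_N^2\ge\tfrac12H_0-C-Ch\|u\|^2+\frac{(\|u\|^2-\pi g^2c_N-\pi r^2/2)^2}{2\pi g^2}\ge\tfrac12H_0-Ch^2 .\label{apriori}
\end{equation}

For $N<M\le2N$ we have $Q_M-Q_N=g\beta(\Theta)$, where
\[
\Theta=\Pi_M(\phi_M^2-c_M)-\Pi_N(\phi_N^2-c_N).
\]
Put $\phi_<=\phi_{N/2}$. The term $\phi_<^2$ cancels in $\Theta$. Pointwise in the $q_n$ we therefore have $\|\Theta\|\le CA_1A_2$, where
\[
A_1^2=1+\|\phi_N-\phi_<\|_4^2+\|\phi_M-\phi_<\|_4^2,\qquad A_2^2=A_1^2+\|\phi_<\|_4^2 .
\]
Since $\|\beta(v)\|=\|v\|/\sqrt2$, it follows that $|\langle\Psi,\beta(\Theta)\Psi'\rangle|\le C\|A_1\Psi\|\|A_2\Psi'\|$. The same holds with $A_1$ and $A_2$ exchanged.

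Let $\cal P$ project on the states with no boson above $N/2$, and let ${\cal N}_>$ count such bosons. Equation (\ref{bos}) gives $A_1^2\le Ch(1+{\cal N}_>)$ and $A_2^2\le Ch(1+H_0)$. On the range of $1-{\cal P}$ we have $1+{\cal N}_>\le4H_0/N$, so every block containing $1-{\cal P}$ gains a factor $N^{-1/2}$. In the remaining block, ${\cal P}\Theta{\cal P}$ is $\cal P$ times the function
\[
\frac1{2\pi}\Big[\sum_{N<n\le M}\frac1n-\ln\frac MN-\sum_{N/2<n\le M/2}\frac{\cos2nx}n\Big],
\]
whose norm is $O(N^{-1/2})$. Altogether,
\begin{equation}
|\langle\Psi,(Q_M-Q_N)\Psi'\rangle|\le ChN^{-1/2}\|(1+H_0)^{1/2}\Psi\|\,\|(1+H_0)^{1/2}\Psi'\| .\label{diff}
\end{equation}

Let ${\cal R}_N(t)=(Q_N+it)^{-1}$ with $|t|\ge1$. Equations (\ref{apriori}) and (\ref{diff}), inserted in the resolvent identity on $\cal C$, give $\|{\cal R}_M-{\cal R}_N\|\le Ch^3N^{-1/2}$. Summing over dyadic cutoffs, we obtain a limit $\cal R$ with
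\[
\|{\cal R}(t)-{\cal R}_N(t)\|\le CN^{-1/3}.
\]
It obeys the resolvent identity and ${\cal R}(t)^\dagger={\cal R}(-t)$. For $\Psi\in\cal C$, Eq.~(\ref{bos}) gives $\|Q_N\Psi\|=O(h)$. Choosing $N=\lceil t^4\rceil$, we find $it{\cal R}(t)\Psi\to\Psi$ as $t\to\infty$. Thus $\cal R$ has dense range and is the resolvent of a self-adjoint operator $Q$.

Each ${\cal R}_N$ is compact by Eq.~(\ref{apriori}). It is also norm continuous in $(g,r)$, because a small change of these parameters changes $Q_N$ by a form bounded by a small multiple of $1+H_0$. Both properties pass to the limit, which proves (i).

If $E_j^N$ are the eigenvalues of $Q_N^2$, the min-max principle gives
\begin{equation}
|(1+E_j)^{-1}-(1+E_j^N)^{-1}|\le CN^{-1/3}.\label{eigconv}
\end{equation}
We shall find $E_j^N=O(g^{-2})$, so the choice $N=\lceil g^{-15}\rceil$ makes $E_j-E_j^N=O(g)$. We use this cutoff unless stated otherwise, and then $h=O(|\ln g|)$. The modes above $N$ decouple and cost an energy of at least $N$. Writing $\phi$ for $\phi_N$, it is enough to study the finite-dimensional operator
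\[
H_N=\tfrac12\sum_{n\le N}p_n^2+\tfrac12\|\phi'\|^2+\tfrac12\|\Pi_NW_N\|^2+Y(g\phi).
\]

\subsection{Away from the critical length}

Put $\bar u=P_{N/2}u_*$ and $\bar\phi=\bar u/g$. From now on $T$, $J$, $V_B$ and $V_F$ are formed from $\bar u$. This changes them by $O(N^{-\infty})$, because the odd periodic extension of $u_*$ is smooth. In particular, $T\bar u=O(N^{-\infty})$. Expanding the square gives the exact identity
\begin{align}
\tfrac12\|\phi'\|^2+\tfrac12\|\Pi_NW_N\|^2={}&\frac{S[\bar u]}{g^2}-\tfrac12c_NJ+\tfrac12\langle\phi,T\phi\rangle-\tfrac12\langle\bar\phi,T\bar\phi\rangle\nonumber\\
&+\tfrac12g^2\|\Pi_N(\phi^2-\bar\phi^2-c_N)\|^2 .\label{identity}
\end{align}
With $\eta=\phi-\bar\phi$, the Hamiltonian becomes
\begin{align}
H_N={}&{\cal E}_N+{\cal K}+\langle T\bar\phi,\eta\rangle+2g\langle\Pi_N\bar u\eta,\eta^2-c_N\rangle\nonumber\\
&+\tfrac12g^2\|\Pi_N(\eta^2-c_N)\|^2+[Y(\bar u+g\eta)-Y(\bar u)].\label{expand}
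\end{align}
Here ${\cal K}={\cal K}_B+Y(\bar u)-Y_0(\bar u)$ is quadratic and has lowest eigenvalue zero, and ${\cal E}_N$ is a constant. The operators that determine the frequencies of $\cal K$ are
\[
B=-\partial^2+V_B^N,\qquad A(\bar u)^\dagger A(\bar u)=-\partial^2+V_F^N,
\]
where $V_{B,F}^N=P_N[V_{B,F}-4\bar u(1-\Pi_N)\bar u]P_N$. These satisfy the hypotheses of Eq.~(\ref{modesum}). Therefore
\[
{\cal E}_N=S_*/g^2+{\cal E}(r)+O(N^{-3/4}),
\]
and each fixed level of $\cal K$ converges at the same rate. The expansion about $-\bar\phi$ has the same constant and the same frequencies, as the reflection $x\to\pi-x$ shows.

Apply Eq.~(\ref{Yineq}) with $v=\bar u$, $w=\pm g\eta$ and $\theta=g$. Together with Eq.~(\ref{bos}), it gives
\begin{equation}
\pm[Y(\bar u+g\eta)-Y(\bar u)]\le Cgh^2(1+{\cal K}).\label{yuk}
\end{equation}

{\it Upper bound.} The other remainders in Eq.~(\ref{expand}) are at most $Cg(h^2+\|\eta\|_4^4)$ in absolute value. By Eq.~(\ref{bos}), their expectation is $O(gh^2)$ on the span of finitely many low eigenvectors of $\cal K$. For $r<1$ we use these as trial states.

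For $r>1$, let $t_*=\|\bar\phi\|$, which is of order $1/g$. Multiply the trial states by a cutoff that equals one for $\|\eta\|\le t_*/4$, vanishes for $\|\eta\|\ge t_*/2$, and has gradient $O(g)$. This changes norms and expectations of $\cal K$ by $O(gh)$. The states in the two wells now have disjoint supports. In both cases,
\begin{equation}
E_j^N\le{\cal E}_N+\nu_j+Cgh^2 .\label{upper}
\end{equation}

{\it Lower bound.} For $r<1$ we have $\bar u=0$. Dropping the positive quartic term and using Eq.~(\ref{yuk}) completes the proof.

For $r>1$ we must control large fields. Write $\phi=tv+\chi$, with $v=\bar\phi/t_*$ and $\chi\perp v$, and let $d=\min_\pm\|\phi\mp\bar\phi\|$. Up to $O(N^{-\infty})$, the operator $P_NTP_N$ is the direct sum of zero and its compression $T_\perp\ge c(-\partial^2)$ to $v^\perp$. Its eigenvalues are $n^2+O(1)$, so $\frac12\Tr\sqrt{T_\perp}+Y_0(0)=O(h)$. Also $\ell(v)=0$, because $u_*$ contains only odd modes.

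In Eq.~(\ref{identity}), keep only the constant mode of the last term. Drop the kinetic energy of $t$, and use Eq.~(\ref{Y0}) and the last bound of Eq.~(\ref{bos}). The result is
\[
H_N-{\cal E}_N\ge\tfrac12{\cal K}_{T_\perp}+\frac{g^2}{2\pi}(\|\phi\|^2-t_*^2-\pi c_N)^2-Ch(1+g^2d^2).
\]
We also have
\[
{\cal K}_{T_\perp}\ge\frac ch\|\chi\|^2-C,\qquad
g\big|\|\phi\|^2-t_*^2\big|\ge c\big|\|\phi\|-t_*\big|,\qquad
d\le\big|\|\phi\|-t_*\big|+2\|\chi\| .
\]
Whenever $gh$ is sufficiently small, these inequalities imply
\begin{equation}
H_N-{\cal E}_N\ge cd^2/h-Ch .\label{global}
\end{equation}

On states supported in $\|\eta\|\le2h^2$, the cubic term in Eq.~(\ref{expand}) is bounded by $Cg\|\eta\|(\|\eta\|_4^2+h)$. On such states Eqs.~(\ref{bos}) and (\ref{yuk}) give
\begin{equation}
H_N-{\cal E}_N\ge{\cal K}-Cgh^3(1+{\cal K}).\label{local}
\end{equation}

We join the two bounds by the IMS localization formula \cite{simon}. Let
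\[
\vartheta=\min\{\pi/2,\ g(e^{d-h^2}-1)_+\}.
\]
The function $\cos\vartheta$ is supported in the two disjoint balls $d\le2h^2$. Denote its two pieces by $j_\pm$, and put $j_0=\sin\vartheta$. Since $|\nabla d|\le1$, we have $|\nabla\vartheta|\le\vartheta+g$, and hence
\[
H_N=\sum_{i=\pm,0}j_iH_Nj_i-\tfrac12|\nabla\vartheta|^2\ge\sum_{i=\pm,0}j_iH_Nj_i-3j_0^2-g^2 .
\]
On the support of $j_0$ we have $d\ge h^2$, so Eq.~(\ref{global}) gives $H_N-{\cal E}_N-3\ge h$ there. On the supports of $j_\pm$ we use Eq.~(\ref{local}). The map $\Psi\mapsto(j_+\Psi,j_-\Psi,j_0\Psi)$ is an isometry, so the min-max principle yields $E_j^N\ge{\cal E}_N+\nu_j-Cgh^3$. This proves Eq.~(\ref{main2}).

{\it Splitting.} Now take the larger cutoff $N=\lceil e^{\delta/g}\rceil$, with $\delta$ small and fixed. Equations (\ref{upper}) and (\ref{global}) remain valid, and the former gives $E_0^N\le{\cal E}_N+Ch$. For a normalized ground state $\Psi$ and a bounded Lipschitz function $\rho$ of the $q_n$, we have Agmon's identity \cite{agmon},
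\begin{equation}
\langle\rho\Psi,(H_N-E_0^N)\rho\Psi\rangle=\tfrac12\|\,|\nabla\rho|\Psi\|^2 .\label{agmon}
\end{equation}
For $\rho=e^{\min(d,t_*)}$ it implies $\int(cd^2/h-Ch)\rho^2|\Psi|^2\le0$. The bracket exceeds one for $d\ge C_1h$, so $\|\rho\Psi\|^2\le Che^{2C_1h}$. In the slab $|t|\le1$ we have $d\ge t_*-1$. For small $\delta$, the probability of this slab is therefore at most $e^{-c/g}$.

The parity of the total number of quanta in the odd modes commutes with $Q_N$ and reverses $t$. Choose $\Psi$ with definite parity, and let $\rho(t)$ be odd and equal to $\pm1$ outside the slab. Then $\rho\Psi\perp\Psi$, and Eq.~(\ref{agmon}) gives $E_1^N-E_0^N\le Ce^{-c/g}$. The cutoff error $Cg^{-4}N^{-1/3}$ is also exponentially small. This proves Eq.~(\ref{split}).

\subsection{Near the critical length}

It is a familiar idea in finite-size scaling that a soft mode must be treated as an anharmonic oscillator \cite{brezin}. We now prove this for the present model.

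Return to $N=\lceil g^{-15}\rceil$, and write $\phi=q_1e_1+\chi$ with $\chi\perp e_1$. Then
\[
H_N={\cal E}_N'+\tfrac12p_1^2-\tfrac12\tau g^{4/3}q_1^2+{\cal K}'+\tfrac12g^2\|\Pi_N(\phi^2-c_N)\|^2+Y(g\phi)-Y(0).
\]
Here ${\cal K}'$ is the normal-ordered Hamiltonian of the free fermions and of the bosons $n\ge2$, whose frequencies are $\sqrt{n^2-r^2}$. The constant is
\[
{\cal E}_N'=\frac{\pi r^4}{8g^2}+\frac\pi2r^2c_N+\frac12\sum_{n=2}^N\sqrt{n^2-r^2}-\frac12\sum_{n=1}^Nn=\frac{\pi r^4}{8g^2}+{\cal E}(1)+O(g^{4/3}).
\]

For the upper bound, take a function of $q_1$ times the vacuum of ${\cal K}'$. The Yukawa term has zero expectation. Since $\|e_1^2\|^2=3/2\pi$, the quartic term averages to at most $g^2(\frac3{4\pi}q_1^4+Chq_1^2+Ch^2)$. The substitution $q_1=g^{-1/3}s$ then gives
\[
E_j^N\le{\cal E}_N'+g^{2/3}\epsilon_j(\tau)+O(hg^{4/3}).
\]

For the lower bound, put $y=q_1-q_3/3$, so that $\langle e_1^3,\phi\rangle=3y/2\pi$. Two applications of the Cauchy--Schwarz inequality give
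\[
\langle e_1^3,\phi\rangle^2\le\|e_1^2\|^2\langle e_1^2,\phi^2\rangle\le\|e_1^2\|^3\|\Pi_N\phi^2\| .
\]
For all field configurations we therefore have
\[
\|\Pi_N(\phi^2-c_N)\|^2\ge\frac3{2\pi}y^4-Ch\|\phi\|^2 .
\]
Next use Eq.~(\ref{Yineq}) with $v=0$ and $\theta=\frac12$, the identity $\ell(\phi)=\ell(\chi)$, and Eq.~(\ref{bos}) for $\chi$. We also need
\[
\|\phi\|^2\le2y^2+C\|\chi\|^2,\qquad g^{4/3}|q_1^2-y^2|\le Cg^{5/3}y^2+Cgq_3^2,\qquad q_3^2\le C(1+{\cal K}').
\]
For small $g$ these estimates combine to give
\[
H_N-{\cal E}_N'\ge\tfrac12p_1^2-\tfrac12(\tau+Cg^{1/3})g^{4/3}y^2+\frac3{4\pi}g^2y^4+\tfrac13{\cal K}'-Cg .
\]

Change coordinates from $(q_1,q_3)$ to $(y,q_3)$. Then $p_1$ becomes $p_y$, and $p_3$ becomes $p_3-p_y/3$. This shifts the annihilation operator of the third mode by a multiple of $p_y$. Hence ${\cal K}'\ge\frac12\tilde{\cal K}-Cp_y^2$, where $\tilde{\cal K}$ is the unshifted operator and commutes with $y$ and $p_y$. Using $\frac13{\cal K}'\ge2g^{1/3}{\cal K}'$ and putting $y=g^{-1/3}s$, we obtain
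\[
H_N-{\cal E}_N'\ge g^{2/3}\Big[-\tfrac12(1-Cg^{1/3})\partial_s^2-\tfrac12(\tau+Cg^{1/3})s^2+\frac3{4\pi}s^4\Big]+g^{1/3}\tilde{\cal K}-Cg .
\]
Every excitation of $\tilde{\cal K}$ costs at least $g^{1/3}\gg g^{2/3}$. The low eigenvalues of the right side thus come from the bracket, whose eigenvalues are $\epsilon_j(\tau)+O(g^{1/3})$. This proves Eq.~(\ref{main3}).

The $\epsilon_j$ are simple, so for small $g$ the vacuum is unique throughout any fixed window of $\tau$. Subtracting the classical energy (\ref{classical}) gives the exact quantum correction in physical units,
\begin{equation}
\frac mr\Big(E_0-\frac{S_*}{g^2}\Big)=\Delta M(L_c)+m\Big(\frac\lambda{2m^2}\Big)^{1/3}\Phi(\tau)+O(\lambda^{1/2}),\qquad\Phi=\epsilon_0(\tau)+\frac\pi{12}\tau_+^2 .
\end{equation}
The function $\Phi$ is the ground-state energy of the oscillator measured from the bottom of its potential. It is positive and continuously differentiable. For $\tau\le0$ we have $\Phi'=-\frac12\langle s^2\rangle<0$. For $\tau\to\infty$ the harmonic approximation in the wells \cite{simon} gives $\Phi\sim\sqrt{\tau/2}$.

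The minimizers $\tau_*$ of $\Phi$ therefore form a compact subset of $(0,\infty)$. On any fixed window containing this set, every minimizer of the exact correction approaches the set as $\lambda\to0$. The minimum lies at
\begin{equation}
\frac L{L_c}=1+\frac{\tau_*+o(1)}2\Big(\frac\lambda{2m^2}\Big)^{2/3},\qquad\tau_*>0 .
\end{equation}

\section{Conclusions and Discussions}

Equations (\ref{small}) and (\ref{main1}) give the supersymmetric one-loop energy for every size of the orbifold. Equation (\ref{main2}) shows that this energy, together with the free excitations, describes the continuum theory up to a controlled error. In particular, at each fixed $L$ and weak coupling we have $E_0>0$, so supersymmetry is broken in the exact theory.

The transition found in \cite{cho} appears in the limit $\lambda\to0$. Below $L_c$ there is one vacuum, and above $L_c$ there are two that are degenerate to all orders in the coupling. At small nonzero coupling these regimes are separated by a window of width $\lambda^{2/3}$, in which the gap stays open and the one-loop cusp is rounded. The local minimum of the quantum correction survives, but it moves to $L>L_c$ and rises by an amount of order $\lambda^{1/3}$.

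Three limitations remain. The error bounds are not uniform as $L\to\infty$, so Eq.~(\ref{large}) concerns the one-loop coefficient only. The bound (\ref{split}) is presumably not sharp, since an instanton would give $e^{-c/g^2}$. Finally, we have treated the purely bosonic theory only at one loop. Of these, uniformity in $L$ seems the most interesting to pursue, because it would be a step towards a nonperturbative derivation of the supersymmetric kink mass.

\begin{thebibliography}{99}
\bibitem{georgi} H. Georgi, A. K. Grant and G. Hailu, Phys. Rev. D {\bf 63}, 064027 (2001).
\bibitem{manton} N. S. Manton and T. M. Samols, Phys. Lett. B {\bf 207}, 179 (1988).
\bibitem{toharia} B. Grzadkowski and M. Toharia, arXiv:hep-ph/0401108.
\bibitem{cho} H. T. Cho, arXiv:hep-th/0507179.
\bibitem{mussardo} G. Mussardo, V. Riva and G. Sotkov, arXiv:hep-th/0406246.
\bibitem{pawellek} M. Pawellek, arXiv:0802.0710.
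\bibitem{aida} S. Aida, J. Funct. Anal. {\bf 256}, 3342 (2009); arXiv:1104.0486.
\bibitem{jlw} A. Jaffe, A. Lesniewski and J. Weitsman, Commun. Math. Phys. {\bf 112}, 75 (1987); {\bf 114}, 147 (1988); Ann. Phys. (N.Y.) {\bf 183}, 337 (1988).
\bibitem{gy} I. M. Gelfand and A. M. Yaglom, J. Math. Phys. {\bf 1}, 48 (1960).
\bibitem{ww} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), Ch. 23.
\bibitem{khare} A. Khare and U. Sukhatme, arXiv:quant-ph/9906044.
\bibitem{gw} F. Gesztesy and R. Weikard, Math. Z. {\bf 219}, 451 (1995).
\bibitem{kink} J. F. Schonfeld, Nucl. Phys. B {\bf 161}, 125 (1979); N. Graham and R. L. Jaffe, arXiv:hep-th/9808140; M. Shifman, A. Vainshtein and M. Voloshin, Phys. Rev. D {\bf 59}, 045016 (1999).
\bibitem{chernoff} P. R. Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).
\bibitem{nelson} E. Nelson, in {\it Mathematical Theory of Elementary Particles}, edited by R. Goodman and I. Segal (MIT Press, 1966).
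\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton, 1982).
\bibitem{brezin} E. Br\'ezin and J. Zinn-Justin, Nucl. Phys. B {\bf 257}, 867 (1985).
\end{thebibliography}

\end{document}
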